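# Higher diagonals of the associahedra: closed formulas for the coherent associativity of the A∞ tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diagonal of the associahedra defines a tensor product of A∞-algebras that is not associative. We extend it to an explicit tensor product of any number of factors that is coherently associative to all orders. The formula is a sum over spanning trees of a grid, has coefficients ±1, and holds over any commutative ring. It yields a closed formula for the associator. We also extend the generic cellular diagonal of any polytope, including the associahedra and permutahedra, to an explicit A∞-coalgebra structure.

## 1. Introduction

### 1.1 Previous results

Let $K_n$ be the associahedron, whose faces are the planar trees with $n$ leaves. Its cellular chains $C(K_n)$ form the operad $A_\infty$. The main theorem of Loday [L07] constructs a diagonal $A_\infty\to A_\infty\otimes A_\infty$, and hence a tensor product of two A∞-algebras. Loday notes that this diagonal is not coassociative, and describes the first correcting homotopy, on the pentagon.

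The binary problem is now settled. The diagonals of Saneblidze–Umble [SU04], Markl–Shnider [MS], Loday, and Masuda–Thomas–Tonks–Vallette [MTTV] agree [SU22]. We call this map the *standard diagonal*. There are binary diagonals for all polytopes [LA], and a tensor product of A∞-morphisms [SU04, LM].

Less is known beyond two factors.

- No diagonal of $A_\infty$ is coassociative [MS]. Associativity up to homotopy follows from obstruction theory [MS, LM]. Ornaghi [O] obtains a monoidal structure up to homotopy by homological perturbation.
- [MTTV] ask what coherent monoidal structure A∞-algebras admit. Arkhipov and Poliakova [AP] call making it explicit a "well-known difficulty". They propose a conjectural approach for "short" polytopes, but associahedra are not short.
- Explicit higher diagonals are known for polygons [MU]. Poliakova [Pol] lists their construction for associahedra and permutahedra as open problems.

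The abstract existence of higher coherences follows from contractibility. What is new here is their closed formulas, both for tensor products (Theorem A, Corollary B) and for polytopes (Theorem C).

### 1.2 The spanning tree rule

In a planar tree, the *gap* $j$ lies between the leaves $j$ and $j+1$. It belongs to the vertex where these leaves meet. The *span* of a vertex is the pair $(a,b)$ of its leftmost and rightmost leaves.

Let $J$ be a finite ordered set and $[k]=\{1,\dots,k\}$. An *arc* is a triple $(j,a,b)$ with $j\in J$ and $1\le a<b\le k$. We view it as an edge from $(j,a)$ on the left to $(j,b)$ on the right, in the grid $J\times[k]$. One arc is *heavier* than another if its triple $(a,-b,j)$ is lexicographically smaller.

Take trees $T_1,\dots,T_{n-1}$ with $k$ leaves and trees $G_1,\dots,G_k$ with $n$ leaves. Form a graph $\Gamma$ on $[n-1]\times[k]$ as follows.

- For each vertex of $T_j$, of span $(a,b)$, include the arc $(j,a,b)$.
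- For each vertex of $G_c$, with gaps $j_1<\dots<j_m$, include the path $(j_1,c),\dots,(j_m,c)$.

Call $(G_c)$ *admissible* for $(T_j)$ if $\Gamma$ is a spanning tree and the following hold.

**(a)** If $j$ is a gap of a vertex of $G_c$ and $j'$ is a gap of its parent, the path in $\Gamma$ from $(j,c)$ to $(j',c)$ traverses its heaviest arc from left to right.

**(b)** For each arc $(j,a,b)$ not in $\Gamma$, the heaviest arc on the path in $\Gamma$ from $(j,a)$ to $(j,b)$ is heavier than $(j,a,b)$ and is traversed from left to right.

### 1.3 Results

Let $A_1,\dots,A_k$ be non-unital A∞-algebras over a commutative ring, and put
$$L_k(A_1,\dots,A_k)=A_1\otimes\dots\otimes A_k\otimes C(K_k).$$
For $a^j=a^j_1\otimes\dots\otimes a^j_k$ and $n\ge2$, define
$$\mu_n(a^1\otimes T_1,\dots,a^n\otimes T_n)=\sum\pm\,\mu_{G_1}(a^1_1,\dots,a^n_1)\otimes\dots\otimes\mu_{G_k}(a^1_k,\dots,a^n_k)\otimes T_n.\tag{1}$$
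The sum is over the tuples admissible for $(T_1,\dots,T_{n-1})$, and $\mu_G$ is the operation indexed by the tree $G$. The sign is the Koszul sign times the sign of the determinant of the map $\varphi$ defined in §3.

**Theorem A.** *Formula (1) makes $L_k(A_1,\dots,A_k)$ an A∞-algebra. Moreover:*

1. *$L_1(A)=A$, and $L_2$ is the tensor product given by the standard diagonal.*
2. *The compositions $\circ_i:C(K_p)\otimes C(K_q)\to C(K_{p+q-1})$ induce strict morphisms of A∞-algebras*
$$\gamma_i:L_p\big(A_1,\dots,L_q(A_i,\dots,A_{i+q-1}),\dots,A_{p+q-1}\big)\to L_{p+q-1}(A_1,\dots,A_{p+q-1}).$$
*They are chain homotopy equivalences and satisfy the associativity axioms of an operad exactly.*
3. *A∞-morphisms $f_c:A_c\to B_c$ induce an explicit A∞-morphism $L_k(f_1,\dots,f_k)$, and these morphisms commute strictly with the $\gamma_i$.*

Thus the $L_k$ form a lax monoidal structure on A∞-algebras and strict morphisms, and its structure maps are equivalences. Each bracketing of $A_1\otimes\dots\otimes A_k$ is a strict subalgebra of $L_k$, lying over a vertex of $K_k$. The edges give the associators, the pentagons give their coherence, and so on in every dimension.

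**Corollary B.** *The sum over marked trees in §5 is a natural A∞-isomorphism $(A_1\otimes A_2)\otimes A_3\to A_1\otimes(A_2\otimes A_3)$ whose linear term is the identity.*

Write $F^x$ for the face of a polytope $F$ on which the linear form $x$ is maximal.

**Theorem C.** *Let $P\subset\mathbb R^d$ be any polytope. Let $v$ be a linear form whose coefficients are algebraically independent over the field generated by the coordinates of the vertices of $P$. For a face $F$ and $k\ge2$, put*
$$\Delta_k(F)=\sum\pm\,F_1\otimes\dots\otimes F_k,$$
*summed over the tuples such that*
$$\sum_c\dim F_c=\dim F+k-2,\qquad F_c=F^{x+t_cv}\ \text{ for some } x \text{ and } t_1<\dots<t_k.$$
*With the signs of §6, $(C(P),\partial,\Delta_2,\Delta_3,\dots)$ is an A∞-coalgebra over $\mathbb Z$, and $\Delta_2$ is the cellular diagonal of $(P,v)$.*

Such forms $v$ are dense. For Loday's realization of $K_n$ and decreasing $v$, the map $\Delta_2$ is the standard diagonal. For the permutahedron and $v$ in a suitable chamber, it is the Saneblidze–Umble diagonal, by [DLPS].

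We do not treat units or commutativity. We also do not claim that $L_k$ strictly respects composition of A∞-morphisms, which is impossible already for $k=2$ [LM].

**Sources of ideas.** Intersecting displaced normal fans comes from [FS, MTTV, LA]. A criterion using extremal edges of paths in trees appears in [DLPS] for binary diagonals of permutahedra. The new step behind Theorem A is to give each gap its own associahedron of displacements. Theorem C uses the link between cellular strings and the cobar construction [BKS], and the idea of obtaining differentials from the factorization of faces [KKS]. Lemma 7 is a linear analogue of Mather's generic projection theorem [Ma].

## 2. Preliminaries

We use the Koszul sign rule throughout. For a polytope $F$, let $V_F$ be its direction space. The face $F^x$ depends only on $x|_{V_F}$. We use three elementary facts.

**(P1)** $F^x=G$ if and only if $x$ vanishes on $V_G$ and is negative on the edges of $F$ that leave $G$. This is an open condition among forms vanishing on $V_G$.

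**(P2)** If $F^x=H$, then $F^y=H^y$ for all $y$ near $x$. Hence, for any $y$, we have $F^{\lambda x+y}=H^y$ for $\lambda\gg0$.

**(P3)** Orient boundaries with the outward vector first, and give $V_F^*$ the dual orientation. Let $G$ be a facet of $F$ with outer normal $\rho\in V_F^*$. Then $\rho$, followed by lifts of a positive basis of $V_G^*$, is a positive basis of $V_F^*$.

With these conventions $C(P\times Q)=C(P)\otimes C(Q)$. The complex $C(P)$ depends only on the normal fan of $P$.

**Associahedra** [L04, Pos, MTTV]. Loday's $K_n\subset\mathbb R^{n-1}$ has coordinates indexed by the gaps. Every Minkowski sum $\sum_{a<b}y_{ab}\,\mathrm{conv}(e_a,\dots,e_{b-1})$ with all $y_{ab}>0$ has the same normal fan as $K_n$. It is defined by
$$u_a+\dots+u_{b-1}\ge\sum_{a\le a'<b'\le b}y_{a'b'},$$
with equality for $(a,b)=(1,n)$.

The face of a tree is given by equality at the spans of its vertices. Two facets meet exactly when their intervals $[a,b]$ are nested or disjoint. A form $x$ selects the face $G$ exactly when it is constant on the gaps of each vertex of $G$ and increases strictly toward the root.

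Up to normal equivalence, the facet of span $(i,i+q-1)$ is $K_p\times K_q$, where $K_q$ occupies the coordinates $i,\dots,i+q-2$. These inclusions are the compositions $\circ_i$ of $A_\infty$.

**Multiplihedra** [LM]. The Forcey–Loday multiplihedron $M_n\subset\mathbb R^{n-1}$ is a coordinate projection of a generalized permutahedron. Its facets are the products $M_p\times K_q$ and $K_m\times M_{n_1}\times\dots\times M_{n_m}$, each factor occupying the coordinates of its gaps. These inclusions make the complexes $C(M_n)$ the $A_\infty$-bimodule governing A∞-morphisms.

Say that $P\subset\mathbb R^J$ has *type A* if every edge is parallel to some $e_j$ or $e_j-e_{j'}$. Both $K_n$ and $M_n$ have type A.

**Binary diagonals** [MTTV; LA, §§1.1–1.2]. Call $v$ *tight* for $P$ if $V_{P^x}\cap V_{P^{x+v}}=0$ for all $x$. In that case there is a cellular diagonal $\Delta_v:P\to P\times P$. It maps each face $F$ homeomorphically onto the union of the cells $F^x\times F^{x+v}$. For $K_n$ and strictly decreasing $v$, it induces the standard diagonal.

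**Lemma 1.** *Let $v$ be tight. Suppose a chain map $C(P)\to C(P)^{\otimes2}$ sends each vertex $p$ to $p\otimes p$, and each face $F$ to a combination of cells $F^x\times F^{x+v}$. Then it is the map induced by $\Delta_v$.*

*Proof.* Suppose the two maps agree on the proper faces of $F$, where $\dim F>0$. Their difference on $F$ is a top-dimensional cycle in a complex homeomorphic to $F$, so it is zero. ∎

## 3. The maps $D_k$

Fix a finite ordered set $J$ and an integer $k\ge1$. A *weighting* gives each arc $\alpha$ a weight $w(\alpha)>0$, such that $w(\alpha)\ge3w(\alpha')$ whenever $\alpha$ is heavier than $\alpha'$. Then
$$\sum_{\alpha'\text{ lighter than }\alpha}w(\alpha')<\tfrac12w(\alpha).\tag{2}$$
For $j\in J$, put
$$Q_j=\{t\in\mathbb R^k:\ t_1=0,\ \ t_b-t_a\ge w(j,a,b)\text{ for }a<b,\text{ with equality for }(a,b)=(1,k)\}.$$
In the coordinates $u_c=t_{c+1}-t_c$, this is the associahedron with
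$$y_{ab}=w(j,a,b)-w(j,a+1,b)-w(j,a,b-1)+w(j,a+1,b-1)>0,$$
where undefined weights are zero. Thus $C(Q_j)=C(K_k)$.

A point $t$ of $Q=\prod_jQ_j$ is a $J\times k$ matrix. Its columns $t(1),\dots,t(k)$ are linear forms on $\mathbb R^J$.

Let $P\subset\mathbb R^J$ have type A. Take oriented faces $F$ of $P$, $T=\prod T_j$ of $Q$, and $G=G_1\times\dots\times G_k$ of $F^{\times k}$. A *solution* of $(F,T,G)$ is a pair $(x,t)\in V_F^*\times\operatorname{relint}T$ with
$$F^{x+t(c)}=G_c\quad\text{for all }c.$$
Every solution is a zero of the affine map
$$\varphi:V_F^*\times\operatorname{aff}T\to V_G^*,\qquad(x,t)\mapsto\big((x+t(c))|_{V_{G_c}}\big)_c.$$

**Lemma 2.** *If a solution exists, then $\varphi$ is surjective, so $\dim G\le\dim F+\dim T$. In case of equality, $\varphi$ is bijective and the solution is unique.*

*Proof.* Extend $x$ to $\mathbb R^J$ and put $X_{jc}=x_j+t_{jc}$. Add a node $*$ to the grid, with $X_*=0$.

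The condition $t\in\operatorname{aff}T$ consists of the equations $X_{jb}-X_{ja}=w(j,a,b)$, one for each span of each $T_j$. Choose a basis of each $V_{G_c}$ made of edge directions. Then $\varphi=0$ consists of equations $X_{jc}=X_{j'c}$ or $X_{jc}=X_*$. View all these equations as the edges of a graph.

A simple cycle containing an arc would give a vanishing signed sum of distinct weights, contradicting (2). A simple cycle without arcs lies in one column together with $*$, contradicting the choice of bases. So the graph is a forest, and the equations are linearly independent. This gives surjectivity. ∎

Define $D_k:C(P)\otimes C(K_k)^{\otimes J}\to C(P)^{\otimes k}$ by
$$D_k(F\otimes T)=\sum_G\operatorname{sgn}(\det\varphi)\,G.\tag{3}$$
The sum is over the $G$ of dimension $\dim F+\dim T$ for which $(F,T,G)$ has a solution. This expression depends on $F$ only through its normal fan, and not on the ambient polytope $P$.

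**Lemma 3.** *$D_k$ does not depend on the weighting.*

*Proof.* The linear part of $\varphi$ does not involve the weights. By (P1), being a solution is a system of constraints $X_u-X_{u'}\ge\kappa$ or $X_u-X_{u'}>\kappa$, where an equality counts as two constraints. Here $\kappa=\pm w(\alpha)$ along an arc $\alpha$, and $\kappa=0$ otherwise.

By the standard criterion for difference constraints, the system is solvable exactly when the sum of the $\kappa$ along every simple directed cycle is $\le0$, and is $<0$ if the cycle has a strict constraint. Each such sum is either identically zero or a signed sum of distinct weights. In the second case, by (2), its sign is that of its heaviest term. ∎

**Proposition 4.** *$D_k$ is a chain map.*

*Proof.* Fix $F,T,G$ with $\dim G=\dim F+\dim T-1$. Consider the closed convex set
$$Z=\{(x,t)\in V_F^*\times T:\ F^{x+t(c)}\supseteq G_c\text{ for all }c\}.$$
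Each point of $Z$ solves a unique triple $(F,T',G')$ with $T'\subseteq T$ and $G'\supseteq G$. By Lemma 2 there are only three possibilities:

- $(T',G')=(T,G)$;
- $T'$ is a facet of $T$, and $G'=G$;
- $T'=T$, and $G$ is a facet of $G'$.

In each case Lemma 2 implies that the map $\varphi$ of $(F,T,G)$ is surjective. So if $Z$ is nonempty, it lies in the line $\Lambda=\varphi^{-1}(0)$.

Near a point of the first kind, $Z=\Lambda$ by (P1). At a point of the second kind, $\Lambda$ crosses $V_F^*\times\operatorname{aff}T'$ transversally, so $Z$ is locally a half-line. At a point of the third kind, the map $\varphi'$ of $(F,T,G')$ is bijective. By (P2), it identifies $Z$ locally with the outer normal ray of $G$ in $G'$. Hence $Z$ is empty or is an interval with two ends, each finite or infinite.

An infinite end has direction $(\rho,0)$ with $\rho\ne0$, since $T$ is bounded. By (P2), its distant points restrict to a solution of $(F',T,G)$, where $F'=F^\rho$. Lemma 2 forces $F'$ to be a facet of $F$. Conversely, take a solution of $(F',T,G)$ for a facet $F'$. Lifting it and adding large multiples of the outer normal of $F'$ gives an infinite end of $Z$.

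The ends of $Z$ therefore correspond bijectively to the occurrences of $G$ in
$$D_k(\partial F\otimes T)+(-1)^{\dim F}D_k(F\otimes\partial T)-\partial D_k(F\otimes T).\tag{4}$$

For each end, take a vector $\nu$ along $\Lambda$ pointing toward that end. Give the end the sign of the basis of $V_F^*\oplus V_T$ formed by $\nu$ and lifts of a positive basis of $V_G^*$. The two ends have opposite signs. These signs are the coefficients in (4):

- At an infinite end, $\nu=(\rho,0)$, and (P3) gives the coefficient in $D_k(\partial F\otimes T)$.
- At an end of the second kind, $\nu$ points out of $V_F^*\times T$. This gives the coefficient in $(-1)^{\dim F}D_k(F\otimes\partial T)$.
- At an end of the third kind, $\varphi'$ sends $\nu$ to a negative multiple of the outer normal of $G$ in $G'$. By (P3), this gives the coefficient in $-\partial D_k(F\otimes T)$.

So (4) vanishes. ∎

**Proposition 5.** *Let $J=J'\sqcup J''$ be any partition, and let $F=F'\times F''\subset\mathbb R^{J'}\times\mathbb R^{J''}$. Up to the Koszul signs for reordering factors,*
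$$D_k(F\otimes T)=D_k(F'\otimes T_{J'})\otimes D_k(F''\otimes T_{J''}).$$

*Proof.* The weighting restricts to weightings on $J'$ and $J''$. A solution for $F$ is a pair of solutions for $F'$ and $F''$. By Lemma 2, the dimension equality holds for the product exactly when it holds for both factors. After reordering, $\varphi=\varphi'\times\varphi''$. ∎

The next proposition is the reason for our ordering of the arcs.

**Proposition 6.** *Let $k=p+q-1$. Suppose $T_j=S_j\circ_iS'_j$ for all $j\in J$, where $S_j$ is a face of $K_p$ and $S'_j$ is a face of $K_q$. Up to the Koszul signs for reordering factors,*
$$D_k(F\otimes T)=\big(1^{\otimes(i-1)}\otimes D_q(-\otimes S')\otimes1^{\otimes(p-i)}\big)\,D_p(F\otimes S).$$

*Proof.* Since $D_1$ is the identity, assume $p,q\ge2$. Put $I=[i,i+q-1]$. Call an arc *inner* if its interval lies in $I$. Call it *outer* if its interval strictly contains $I$ or is disjoint from $I$. The other arcs define facets of $Q_j$ that miss $T_j$, so we may omit their inequalities.

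*Step 1: shrinking the inner weights.* For $0<\delta\le1$, put
$$w_\delta(j,a,b)=\begin{cases}\delta\,w(j,a,b)&[a,b]\subseteq I,\\ w(j,a,b)+\delta\,w(j,i,i+q-1)&[a,b]\supsetneq I,\\ w(j,a,b)&[a,b]\cap I=\emptyset.\end{cases}$$
We claim that replacing $w$ by $w_\delta$ does not affect solvability. As in Lemma 3, it suffices to compare the signs of the sums along simple cycles. If a cycle has no outer arc, its sum is multiplied by $\delta$.

Suppose a cycle has both inner and outer arcs. It stays connected when $*$ is removed, and it meets columns inside and outside $I$. So it contains an outer arc with an endpoint in $I$. The interval of this arc strictly contains $I$, so the arc is heavier than every inner arc of every row.

Thus, if a cycle has an outer arc, its heaviest arc $\alpha$ is outer. We have $w_\delta(\alpha)\ge w(\alpha)$, and $w_\delta\le\frac43w$ on all arcs. By (2), $\alpha$ still determines the sign. This proves the claim.

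Collapsing $I$ to one index identifies the outer arcs with the arcs of $J\times[p]$. The inner arcs are the arcs of $J\times[q]$. Both identifications preserve the order, so $w$ induces weightings for $p$ and $q$. The matrices $t$ allowed by $w_\delta$ are exactly
$$t(c)=s(c)\ \ (c<i),\qquad t(i+m-1)=s(i)+\delta s'(m)\ \ (m\in[q]),\qquad t(c+q-1)=s(c)+\delta s'(q)\ \ (c>i),\tag{5}$$
with $s\in\operatorname{relint}S$ and $s'\in\operatorname{relint}S'$. The column $s'(q)$ is constant on $S'$.

*Step 2: matching the terms.* Fix $G$ with $\dim G=\dim F+\dim T$. Put $G'=G_i\times\dots\times G_{i+q-1}$. For a face $H$ of $F$, let $G[H]$ be $G$ with $G'$ replaced by $H$. We show that $(F,T,G)$ is solvable if and only if there is an $H$ for which both $(F,S,G[H])$ and $(H,S',G')$ are solvable, and that $H$ is then unique. For any such $H$, the two inequalities of Lemma 2 add up to an equality, so both are equalities.

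Suppose $(F,T,G)$ is solvable. For the weights $w_\delta$, its solution $(x_\delta,t_\delta)$ satisfies a nonsingular linear system with constant matrix and with right side affine in $\delta$. So it is unique and converges as $\delta\to0$. In the coordinates (5), let $(x,s)$ be the limit of $(x_\delta,s_\delta)$, and put $H=F^{x+s(i)}$.

By (P2), for small $\delta$ the pair
$$\big(\delta^{-1}(x_\delta+s_\delta(i))|_{V_H},\ s'_\delta\big)$$
solves $(H,S',G')$. Also, $(x,s)$ solves some triple $(F,S^0,G^0)$ with $S^0\subseteq S$ and $G^0\supseteq G[H]$. Adding the inequalities of Lemma 2 for these two triples forces $S^0=S$ and $G^0=G[H]$.

Conversely, let $(x,s)$ solve $(F,S,G[H])$, and let $(z,s')$ solve $(H,S',G')$. The map $\varphi$ of the first triple is bijective. So there is a unique $(x_\delta,s_\delta)\in V_F^*\times\operatorname{aff}S$ such that, with $t_\delta$ given by (5) from $(s_\delta,s')$,
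$$(x_\delta+s_\delta(i))|_{V_H}=\delta z,\qquad(x_\delta+t_\delta(c))|_{V_{G_c}}=0\quad(c\notin I).$$
It tends to $(x,s)$ as $\delta\to0$. For small $\delta$, we have $s_\delta\in\operatorname{relint}S$, and (P1) gives $F^{x_\delta+t_\delta(c)}=G_c$ for $c\notin I$. For $c=i+m-1$, (P2) gives $F^{x_\delta+t_\delta(c)}=H^{z+s'(m)}=G_c$. This is therefore the unique solution for $w_\delta$. Its limit recovers $H$, so $H$ is unique.

*Step 3: signs.* The parametrization (5) respects the orientations of the faces $S_j\circ_iS'_j$. In these coordinates, the linear part of $\varphi$ is a composite. It first applies the map for $(F,S,G[H])$ and multiplies $s'$ by $\delta$. After a reordering, it then applies the map for $(H,S',G')$. So the signs of the determinants multiply, with the Koszul sign of the reordering. ∎

## 4. Proof of Theorem A

**The A∞-structure.** Put $A=A_1\otimes\dots\otimes A_k$ and $C=C(K_k)$. Take $P=K_n$ and $J=[n-1]$. Let $C(K_n)$ act on $A\otimes C$ by
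$$C(K_n)\otimes(A\otimes C)^{\otimes n}\cong C(K_n)\otimes C^{\otimes(n-1)}\otimes A^{\otimes n}\otimes C\xrightarrow{D_k}C(K_n)^{\otimes k}\otimes A^{\otimes n}\otimes C\to A\otimes C.\tag{6}$$
The last map uses the structures of the $A_c$. Thus the factor $T_j$ of input $j$ is assigned to gap $j$, and $T_n$ passes to the output. By Proposition 4, (6) is a chain map. For $n=1$ it is the identity.

Consider a composite $F'\circ_iF''$, with $F''$ of arity $q$. The inner operation uses $T_i,\dots,T_{i+q-2}$ at its gaps and outputs $T_{i+q-1}$. The outer operation then uses the remaining $T_j$ with $j<n$ at the remaining gaps, and outputs $T_n$. By Proposition 5 and Lemma 3, this composite is the action of the face $F'\times F''$. So (6) defines an algebra over the operad $A_\infty$.

**The formula.** Take $F=K_n$ in (3). The graph in the proof of Lemma 2 can be chosen to be $\Gamma$, with $*$ isolated. It has $\dim G+(n-1)(k-1)-\dim T$ edges. This equals $(n-1)k-1$ exactly when $\dim G=\dim F+\dim T$. Since solvability forces $\Gamma$ to be a forest, every term of (3) gives a spanning tree.

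If $\Gamma$ is a spanning tree, its equations determine $X$ up to a constant, and each difference $X_u-X_{u'}$ is a signed sum of weights along a path. By (2), condition (a) says that column $c$ increases strictly toward the root of $G_c$. Condition (b) says that $t\in\operatorname{relint}T$. So the terms of (3) are exactly the admissible tuples, and (6) is (1).

**Part 1.** The map $D_1$ is the identity. For $k=2$, $Q$ is a point, with $t(1)=0$ and $t(2)=v$, where $v_j=w(j,1,2)$. This $v$ is strictly decreasing, and it is tight by Lemma 2. By Lemma 1, $D_2$ is the standard diagonal.

**Part 2.** On the source of $\gamma_i$, a face $F$ acts by first applying $D_p$ and then applying $D_q$ to the $i$-th factor. Proposition 6 says exactly that $\gamma_i$ is a strict morphism. The inclusion $K_p\times K_q\subset K_{p+q-1}$ is a cellular map between contractible complexes, so $\gamma_i$ is a chain homotopy equivalence. The associativity axioms are inherited from $A_\infty$.

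**Part 3.** Use (6) with $M_n$ in place of $K_n$, and with the last map given by the $f_c$. Propositions 4 and 5 show, as above, that the resulting maps commute with the differential and with both actions of $A_\infty$. So they form an A∞-morphism. Proposition 6 with $P=M_n$ gives the compatibility with $\gamma_i$. ∎

**Example.** Let $\ell$ and $r$ be the left and right combs in $K_3$, and let $e$ be the edge, with $\partial e=r-\ell$. For $n=k=3$ we obtain the following values, with tensor signs omitted.

| $(T_1,T_2)$ | $D_3(e\otimes T_1\otimes T_2)$ |
|---|---|
| $(\ell,\ell)$ or $(r,r)$ | $err+\ell er+\ell\ell e$ |
| $(\ell,r)$ | $e\ell r+rer+\ell\ell e$ |
| $(r,\ell)$ | $err+\ell e\ell+\ell re$ |
| $(e,r)$; $(\ell,e)$ | $eer$; $-eer$ |
| $(r,e)$; $(e,\ell)$ | $\ell ee$; $-\ell ee$ |
| $(e,e)$ | $0$ |

## 5. The associator

Let $W$ be the suspension of $A_1\otimes A_2\otimes A_3$, and let $C=C(K_3)$. The structure of $L_3$ amounts to maps $b_n:(W\otimes C)^{\otimes n}\to W\otimes C$ of degree $-1$ with $\sum b(1\otimes b\otimes1)=0$.

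We have $b_1=\beta_1\otimes1+1\otimes\partial$, where $\beta_1$ is the differential of $W$. For $n\ge2$, move the first $n-1$ factors $C$ to the front. Then (1) reads $b_n=\beta_n\otimes1_C$, with $\beta_n:C^{\otimes(n-1)}\otimes W^{\otimes n}\to W$.

For a word $\sigma$ of length $n-1$ in the letters $\ell,r,e$, put $\beta^\sigma=\beta_n(\sigma\otimes-)$. By Theorem A, the maps $\beta^{\ell\cdots\ell}$ are the structure maps of $(A_1\otimes A_2)\otimes A_3$, and the maps $\beta^{r\cdots r}$ are those of $A_1\otimes(A_2\otimes A_3)$.

A *marked tree* is a planar tree with one marked gap at each vertex, such that the marked gaps increase toward the root. Let each vertex act by $\beta^{r\cdots r\,e\,\ell\cdots\ell}$, with $e$ at its marked gap. These maps have degree $0$. Define $\Phi_1=\mathrm{id}$ and
$$\Phi_n=\sum_{\text{marked trees with }n\text{ leaves}}(\text{composite along the tree}):W^{\otimes n}\to W.$$

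*Proof of Corollary B.* Let $\sigma$ contain exactly one $e$. Write $\sigma[r]$ and $\sigma[\ell]$ for the words obtained by replacing it. The A∞-relation of $L_3$ gives
$$\beta^{\sigma[r]}-\beta^{\sigma[\ell]}+\sum_{e\in\sigma'}\beta^{\sigma''}(1\otimes\beta^{\sigma'}\otimes1)-\sum_{e\notin\sigma'}\beta^{\sigma''}(1\otimes\beta^{\sigma'}\otimes1)=0.\tag{7}$$
Here $\sigma'$ runs over the consecutive subwords of $\sigma$, including the empty word in each position, and $\sigma''$ is what remains.

Fix $n$ and put $\mathcal T=\bigoplus_{S\subseteq[n-1]}W^{\otimes(|S|+1)}$. In the summand $S$, label the gaps between tensor factors by the elements of $S$. Applying an operation to consecutive factors deletes the gaps between them.

Let $d_j$ be the sum of all applications of one $\beta$, with the letter $r$ at gaps $\le j$ and $\ell$ at gaps $>j$. Let $H_j$ be the sum of the applications that delete gap $j$, with $r$ at gaps $<j$, $e$ at gap $j$, and $\ell$ at gaps $>j$. Then
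$$d_j-d_{j-1}+d_jH_j-H_jd_{j-1}=0.$$
Indeed, operations on disjoint sets of factors cancel, and the remaining terms are instances of (7). Equivalently, $d_j(1+H_j)=(1+H_j)d_{j-1}$. So $\Psi=(1+H_{n-1})\cdots(1+H_1)$ satisfies $d_{n-1}\Psi=\Psi d_0$.

Expanding $\Psi$ gives the sum over forests of marked trees, so its components are the maps $\Phi_{m_1}\otimes\dots\otimes\Phi_{m_h}$. The component of $d_{n-1}\Psi=\Psi d_0$ from $S=[n-1]$ to $S=\emptyset$ is therefore
$$\sum\beta^{r\cdots r}(\Phi_{m_1}\otimes\dots\otimes\Phi_{m_h})=\sum\Phi_h(1\otimes\beta^{\ell\cdots\ell}\otimes1).$$
This is the equation of an A∞-morphism in arity $n$. Since $\Phi_1=\mathrm{id}$, the morphism $\Phi$ is invertible. ∎

## 6. Proof of Theorem C

Let $\mathbb F$ be the field generated by the vertex coordinates of $P$. The form $v$ vanishes on no nonzero subspace defined over $\mathbb F$. In particular it is tight, and it is nonconstant on each edge. So each face $F$ has a unique lowest vertex $F_-$ and a unique highest vertex $F_+$. Put $U_F=V_F\cap\ker v$.

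For $\dim F\ge1$, the *string* of $x$ on $F$ is the sequence $F_1,\dots,F_m$ of positive-dimensional faces among the $F^{x+tv}$, in order of increasing $t$. Each occurs at a single value $t_i$. The string runs from $F_-$ to $F_+$, and $(F_i)_+=(F_{i+1})_-$.

We use the following facts on monotone path polytopes [BS, BKS]. The Minkowski integral
$$\Sigma(F)=\int(F\cap\{v=h\})\,dh$$
is a polytope with direction space $U_F$. Two forms select the same face of $\Sigma(F)$ exactly when they have the same string, and
$$\Sigma(F)^x=\Sigma(F_1)+\dots+\Sigma(F_m).$$
For small $\varepsilon>0$, the string of $x+\varepsilon y$ is the concatenation of the strings of $y$ on the $F_i$.

**Lemma 7.** *The subspaces $U_{F_1},\dots,U_{F_m}$ are linearly independent. Hence $\Sigma(F)^x\cong\prod_i\Sigma(F_i)$.*

*Proof.* Fix a coordinate $a$. Extend $v_1,\dots,v_d$ to a transcendence basis of $\mathbb R$ over $\mathbb F$. Then $\partial/\partial v_a$ extends to an $\mathbb F$-linear derivation $\theta$ of $\mathbb R$.

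The form $x+t_iv$ vanishes on $V_{F_i}$, which has a basis defined over $\mathbb F$. Applying $\theta$ to the coefficients shows that
$$\theta x+(\theta t_i)v+t_ie_a^*$$
also vanishes on $V_{F_i}$.

Suppose $u_i\in U_{F_i}$ and $\sum u_i=0$. Evaluate these forms on the $u_i$ and add. This gives $e_a^*(\sum t_iu_i)=0$. Since $a$ is arbitrary, $\sum t_iu_i=0$.

Repeating the argument gives $\sum t_i^Nu_i=0$ for all $N\ge0$. The $t_i$ are distinct, so the Vandermonde determinant shows that every $u_i=0$. ∎

**The differential.** Orient the edges of $P$ upward, and the faces of higher dimension arbitrarily. Orient $U_F$ so that a positive basis, followed by a vector on which $v>0$, is positive in $V_F$.

Consider the free graded algebra on symbols $[F]$ of degree $\dim F-1$, one for each face of $P$. Put $\langle F\rangle=1+[F]$ for edges, and $\langle F\rangle=[F]$ for $\dim F\ge2$. If $E$ is an oriented face of $\Sigma(F)$ with string $F_1,\dots,F_m$, put
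$$\omega(E)=\pm\langle F_1\rangle\cdots\langle F_m\rangle.$$
The sign compares the orientation of $E$ with that of $U_{F_1}\oplus\dots\oplus U_{F_m}$.

On the subalgebra generated by positive-dimensional faces, define a derivation by $d'[F]=\omega(\partial\Sigma(F))$. By Lemma 7, a facet of $E$ is obtained by replacing one factor $\Sigma(F_i)$ by one of its facets. Hence $d'\omega=\omega\partial$, and so $d'^2=0$.

Now define a derivation $d$ of degree $-1$ on the whole algebra by
$$d[p]=-[p]^2\quad(\dim p=0),$$
$$d[F]=d'[F]-[F_-]\langle F\rangle+(-1)^{\dim F-1}\langle F\rangle[F_+]\quad(\dim F\ge1).$$
In $d\omega(E)$, the terms from the intermediate vertices cancel. So every homogeneous $z\in\omega(C(\Sigma(F)))$ satisfies
$$dz=d'z-[F_-]z+(-1)^{|z|}z[F_+].$$
Apply this twice, starting with $z=\langle F\rangle$. Using $d'^2=0$ and $d[F_\pm]=-[F_\pm]^2$, all terms cancel, so $d^2[F]=0$. Also $d^2[p]=[p]^3-[p]^3=0$.

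A constant term in $d[F]$ could occur only for $\dim F=2$. In that case the two endpoints of $\Sigma(F)$ contribute $1-1=0$.

Thus $d$ is a square-zero derivation without constant term on the tensor algebra of the desuspension of $C(P)$. This is an A∞-coalgebra structure. The coefficient of $F_1\otimes\dots\otimes F_k$ in $\Delta_k(F)$ is the coefficient of $[F_1]\cdots[F_k]$ in $d[F]$, multiplied by the suspension sign $(-1)^{\sum_c(k-c)(\dim F_c-1)}$.

**Its terms.** Call $(F_1,\dots,F_k)$, with $k\ge1$, *aligned* if $F_c=F^{x+t_cv}$ for some $x$ and $t_1<\dots<t_k$, and $\sum(\dim F_c-1)=\dim F-2$. We show that the monomials of $d[F]$ are the aligned tuples, each occurring once.

Suppose first that an aligned tuple contains no vertex. It is a subsequence of the string of $x$, and this string is not $(F)$. By Lemma 7, $\Sigma(F)^x$ is a facet, and all omitted members of the string are edges. So the tuple is a monomial of $\omega(\Sigma(F)^x)$. Conversely, every nonconstant monomial of $\omega(E)$, for a facet $E$, is aligned.

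The tuple determines the facet. Indeed, $x$ vanishes on the hyperplane $\bigoplus U_{F_c}$ of $U_F$. So $x|_{V_F}$ is determined up to a nonzero scalar and the addition of a multiple of $v$. The scalar must be positive, since $x+t_1v$ and its negative cannot both be maximal on the proper face $F_1$.

Suppose next that the tuple contains a vertex and $\dim F\ge1$. By Lemma 7, the positive-dimensional members contribute at most $\dim F-1$ to $\sum(\dim F_c-1)$. So there is exactly one vertex, and the string of $x$ is $(F)$. The tuple is then $(F_-,F)$ or $(F,F_+)$, or else a single endpoint when $F$ is an edge. If $F$ is a vertex, the only aligned tuple is $(F,F)$. These are exactly the remaining terms of $d[F]$.

**The first two operations.** On an edge, $\Delta_1F=F_+-F_-$. For $\dim F\ge2$, a facet $F_1$ with outer normal $\rho$ arises from $\Sigma(F)^\rho$. Choose $\nu\in U_F$ with $\rho(\nu)>0$. The sign of $F_1$ in $\Delta_1F$ compares the orientations of $\mathbb R\nu\oplus U_{F_1}$ and $U_F$. Appending a vector of $V_{F_1}$ on which $v>0$ shows that this is its sign in $\partial F$. So $\Delta_1=\partial$.

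The quadratic part of $d^2=0$ says that $\Delta_2$ is a chain map, and $\Delta_2p=p\otimes p$ on vertices. By Lemma 1, $\Delta_2$ is induced by $\Delta_v$. ∎

**Examples.** On the pentagon, $\Delta_3(K_4)$ is, up to sign, the product of the three edges of the long side. This is the homotopy described in [L07].

On $K_5$, each of the nine facets lies in exactly one string. These strings contain $1,2,2,1,2,4,2,3,3$ edges. Hence $\Delta_2,\Delta_3,\Delta_4,\Delta_5$ have $22,16,6,1$ terms on the top cell. The count $22$ agrees with Loday's computation of $\Delta(\mu_5)$.
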